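\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Lr}{{\rm L}}
\newcommand{\Rr}{{\rm R}}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\en}{\mathsf{n}}

\begin{document}

\title{Riedel singularity and AC Josephson peak in an interaction-asymmetric junction across the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the AC Josephson current between two Fermi superfluids with different scattering lengths, at zero temperature and to second order in the tunneling. A peak of this current on the Bose--Einstein condensation (BEC) side was recently found in a numerical mean-field calculation and identified as an interaction-biased Riedel peak. We treat the same model analytically for all couplings and momentum cutoffs. The Riedel divergence occurs only if both chemical potentials are positive, and at equal densities such reservoirs never reach the threshold. The threshold is crossed if and only if the more weakly coupled side has $(\kF a_\Lr)^{-1}<-0.072$. The crossing is unique, and the amplitude has a vertical inflection there, with a finite maximum beyond it. When one side approaches the Bardeen--Cooper--Schrieffer (BCS) limit, we obtain the shape, height, and position of the peak in closed form. The position tends to the cutoff-independent value $(\kF a_\Rr)^{-1}=0.621$, with a shift proportional to $(\kF a_\Lr)^2$. Beyond the mean-field theory, assuming sharp quasiparticles at the gap edge, we show that the Hartree energy produces a true Riedel divergence at equal densities on the BCS side. Its strength is fixed by the two jumps of the quasiparticle current.
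\end{abstract}

\maketitle

\section{Introduction}

A weak link between two paired systems carries an alternating current when their chemical potentials differ~\cite{Josephson}. The amplitude of this current probes the anomalous propagators at finite frequency. In a superconducting tunnel junction it diverges logarithmically when the bias equals the sum of the two gaps, which is known as the Riedel peak~\cite{Riedel,Werthamer,Harris}.

Ultracold Fermi gases allow this physics to be examined far from weak coupling. Josephson currents have been measured along the BCS-BEC crossover~\cite{Valtolina,Kwon,Luick}, and the scattering length can be controlled in space by optical means~\cite{Arunkumar}. The two sides of a junction can therefore in principle be placed at different points of the crossover.

On the theoretical side, the DC current has been obtained from the Bogoliubov--de Gennes equations~\cite{Spuntarelli} and from a pair-tunneling model~\cite{Zaccanti}. Setiawan and Hofmann~\cite{Setiawan} calculated the time-averaged current at finite bias for arbitrary carrier density. They found that the subgap current vanishes at the splitting point~\cite{Son}, where the minimum of the quasiparticle dispersion moves to zero momentum. Resonances caused by the dynamics of the order parameter have also been discussed recently~\cite{Dzero}.

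The closest work is that of Zhang and Tajima~\cite{ZT}, who proposed to generate the bias by the interaction asymmetry alone. For equal densities and $(\kF a_\Lr)^{-1}=-1$, their mean-field calculation gave a peak of the AC amplitude at $(\kF a_\Rr)^{-1}\approx0.7$--$0.8$. They interpreted it as a Riedel peak because it lies close to the threshold for creating one quasiparticle on each side. The form of the singularity, the range of couplings for which the threshold is reached, and the effects beyond the mean-field theory were left open.

In this work, we answer the first two questions completely within their model and show that the Riedel divergence never occurs in it at equal densities. We then determine the peak that takes its place. For the third question, we show that the Hartree energy reverses the mean-field conclusion and restores the divergence in a different part of the crossover. This last part relies on an assumption about the spectrum, which we state explicitly. All decimal values below are evaluations of closed formulas with tabulated elliptic integrals.

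The paper is arranged as follows. Section~\ref{Sec2} introduces the model and the current. Section~\ref{Sec3} gives the threshold laws, and Sec.~\ref{Sec4} applies them to reservoirs of equal density. Section~\ref{Sec5} goes beyond the mean-field theory, and Sec.~\ref{Sec6} is a summary. The longer derivations are in the Appendices.

\section{Tunneling model}\label{Sec2}

We set $\hbar=1$, take unit volumes, and work at zero temperature. Each reservoir $i=\Lr,\Rr$ is a balanced two-component Fermi superfluid with scattering length $a_i$. The tunneling Hamiltonian is $\hat H_{\rm T}=\hat X+\hat X^\dagger$, where
\begin{align}
\hat X=\T\sum_\sigma\psi^\dagger_{\sigma\Rr}\psi_{\sigma\Lr},\quad
\psi_{\sigma i}=\sum_{\bm k}\sqrt{w(\varepsilon_k)}\,c_{\bm k\sigma i}.
\end{align}
Here $\varepsilon_k=k^2/2m$, $w(\varepsilon)=\lambda^2/(\varepsilon+\lambda^2)$, and $\lambda^2=\Lambda^2/2m$. This is the separable amplitude of Ref.~\cite{ZT} with momentum cutoff $\Lambda$. The bias is $V=\mu_\Lr-\mu_\Rr$.

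With operators evolving under $\hat H_i-\mu_i\hat N_i$, we define the spectral densities of each reservoir by
\begin{align}
\langle\psi_\downarrow(t)\psi_\uparrow(0)\rangle&=e^{-i\phi}\int dE\,B(E)e^{-iEt},\nonumber\\
\langle\psi_\sigma(t)\psi^\dagger_\sigma(0)\rangle&=\int dE\,A^+(E)e^{-iEt},\nonumber\\
\langle\psi^\dagger_\sigma(t)\psi_\sigma(0)\rangle&=\int dE\,A^-(E)e^{-iEt}.
\end{align}
They vanish below the fermionic gap $E^{\min}$, and $B$ is real by time-reversal symmetry. To second order in $\T$, the current $I=-\langle\dot N_\Lr\rangle$ is
\begin{align}
I(t)=-2\,{\rm Re}\int_0^\infty\! d\tau\Big\{&e^{-iV\tau}\langle[\hat X(\tau),\hat X^\dagger(0)]\rangle\nonumber\\
+&e^{-2iVt+iV\tau}\langle[\hat X(\tau),\hat X(0)]\rangle\Big\}.
\end{align}
The averages factorize between the reservoirs. In particular,
\begin{align}
\langle\hat X(\tau)\hat X(0)\rangle=2\T^2e^{-i\Delta\phi}\int dW\,\sigma(W)e^{-iW\tau},
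\end{align}
where $\Delta\phi=\phi_\Lr-\phi_\Rr$ and $\sigma=B_\Lr*B_\Rr$ is a convolution. The $\tau$ integral gives
\begin{align}
I(t)=I_{\rm q}+{\rm Re}J\,\sin\Theta-{\rm Im}J\,\cos\Theta,
\end{align}
with $\Theta=2Vt+\Delta\phi$. For $V\ge0$,
\begin{align}\label{J}
J=4\T^2\!\int_\Omega^\infty\! dW\,\sigma(W)\Big[\frac{1}{W-V-i0}+\frac{1}{W+V}\Big],
\end{align}
where $\Omega=E^{\min}_\Lr+E^{\min}_\Rr$ is the threshold. The quasiparticle current is
\begin{align}\label{Iq}
I_{\rm q}(\pm|V|)=\pm4\pi\T^2\,(A^\mp_\Lr*A^\pm_\Rr)(|V|).
\end{align}
These standard formulas~\cite{Werthamer} hold for any interaction inside the reservoirs. The amplitude of the AC current is $|J|$.

In the mean-field theory, $E_{\bm k}=\sqrt{(\varepsilon_k-\mu)^2+\Delta^2}$ with $\Delta>0$. The gap $E^{\min}$ equals $\Delta$ for $\mu\ge0$ and $E_0\equiv\sqrt{\mu^2+\Delta^2}$ for $\mu\le0$. Summing $w\Delta\,\delta(E-E_{\bm k})/2E_{\bm k}$ over $\bm k$, we have
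\begin{align}\label{B}
B(E)=\frac{\Delta}{2\xi}\big[\rho(\mu+\xi)+\rho(\mu-\xi)\big],\quad \xi=\sqrt{E^2-\Delta^2}.
\end{align}
Here $\rho(\varepsilon)=D\sqrt\varepsilon\,w(\varepsilon)$ for $\varepsilon>0$, $\rho=0$ otherwise, and $D=(2m)^{3/2}/4\pi^2$. For two identical BCS reservoirs, $J(0)$ reduces to the Ambegaokar--Baratoff current~\cite{AB}
\begin{align}\label{AB}
I_{\rm AB}=2\pi^2\T^2\rho(\eF)^2\Delta .
\end{align}
Our prefactor is half that of Ref.~\cite{ZT}, which does not affect any comparison below.

It is useful to perform one integration in Eq.~(\ref{J}). With $C(z)=\int dE\,B(E)/(E-z-i0)$,
\begin{align}\label{JC}
J=4\T^2\!\int\! dE\,B_\Lr(E)\big[C_\Rr(V-E)+C_\Rr(-V-E)\big].
\end{align}
The local anomalous propagator is
\begin{align}
F(z)=C(z)+C(-z)=\sum_{\bm k}\frac{w\Delta}{E_{\bm k}^2-(z+i0)^2},\quad z\ge0 .
\end{align}
We evaluate it using
\begin{align}
\int_0^\infty\!\frac{\sqrt\varepsilon\,d\varepsilon}{\prod_{j=1}^3(\varepsilon+\kappa_j^2)}
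=\frac{\pi}{(\kappa_1+\kappa_2)(\kappa_2+\kappa_3)(\kappa_3+\kappa_1)},
\end{align}
with $\kappa_{1,2}^2=-\mu\pm\sqrt{z^2-\Delta^2}$ and $\kappa_3=\lambda$. The result is
\begin{align}\label{F}
F(z)=\frac{\pi D\lambda^2\Delta}{s\,(R+\lambda s+\lambda^2)},
\end{align}
where $R=\sqrt{E_0^2-(z+i0)^2}$ and $s=\sqrt{2(R-\mu)}$. For $\mu=-\nu<0$ and $z\ge E_0$, we put $y=\sqrt{z^2-\Delta^2}\ge\nu$ and find
\begin{align}\label{Fabs}
|F(z)|^2=\frac{(\pi D\lambda^2\Delta)^2}{2y\,(\lambda^2+y-\nu)\,(\lambda+\sqrt{y+\nu})^2}.
\end{align}

\section{Threshold law of the AC Josephson current}\label{Sec3}

We first treat $V$ as an independent variable, as it is when a potential offset is applied between the reservoirs. Near the gap edge, Eq.~(\ref{B}) gives $B(E^{\min}+u)\simeq b\,u^\alpha$ with
\begin{align}\label{edge}
(\alpha,b)=\begin{cases}
\big(-\tfrac12,\ \rho(\mu)\sqrt{\Delta/2}\,\big), & \mu>0,\\[2pt]
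\big(-\tfrac14,\ \tfrac12D\Delta\,(2\Delta)^{-1/4}\big), & \mu=0,\\[2pt]
\big(\tfrac12,\ \tfrac12D\Delta\sqrt{E_0}\,|\mu|^{-3/2}\big), & \mu<0.
\end{cases}
\end{align}
The three cases correspond to a dispersion minimum on a sphere, a quartic minimum at $\bm k=0$, and a quadratic minimum at $\bm k=0$.

Let $x=V-\Omega$, and let $-x$ stand for $-x-i0$ inside powers and logarithms. The leading nonanalytic part of the amplitude is (see Appendix~\ref{appA})
\begin{align}\label{sing}
J_{\rm sing}=-4\T^2S_0\times\begin{cases}
x^\beta\ln(-x), & \beta\ \text{integer},\\[2pt]
\dfrac{\pi\,(-x)^\beta}{\sin\pi\beta}, & \text{otherwise},
\end{cases}
\end{align}
where $\beta=\alpha_\Lr+\alpha_\Rr+1$ and
\begin{align}
S_0=b_\Lr b_\Rr\,\frac{\Gamma(\alpha_\Lr+1)\Gamma(\alpha_\Rr+1)}{\Gamma(\beta+1)}.
\end{align}
Table~\ref{tab} lists all cases. Only two positive chemical potentials give the Riedel divergence,
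\begin{align}\label{Riedel}
J=2\pi\T^2\rho(\mu_\Lr)\rho(\mu_\Rr)\sqrt{\Delta_\Lr\Delta_\Rr}\,\ln\frac{1}{|x|}+O(1).
\end{align}
If either chemical potential is negative, then $\beta\ge1$, and $|J|$ rises through the threshold.

\begin{table}[t]
\caption{Behavior of the AC amplitude as a function of bias at $V=\Omega$. The table is symmetric in the two reservoirs.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccll}
Signs of $\mu_i$ & $\beta$ & $J_{\rm sing}$ & $|J|$ at threshold\\ \hline
$(+,+)$ & $0$ & $\ln(-x)$ & Riedel divergence\\
$(+,0)$ & $1/4$ & $(-x)^{1/4}$ & finite cusp maximum\\
$(0,0)$ & $1/2$ & $(-x)^{1/2}$ & finite\\
$(+,-)$ & $1$ & $x\ln(-x)$ & slope $+\infty$\\
$(0,-)$ & $5/4$ & $(-x)^{5/4}$ & finite positive slope\\
$(-,-)$ & $2$ & $x^2\ln(-x)$ & finite positive slope
\end{tabular}
\end{ruledtabular}
\end{table}

A negative chemical potential also excludes a divergence at any other bias. For $\mu<0$, Eqs.~(\ref{F}) and (\ref{Fabs}) show that $|F(z)|$ increases on $0\le z\le E_0$ and decreases afterwards. Its maximum is
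\begin{align}\label{Fmax}
F(E_0)=\frac{\pi D\lambda\Delta}{s_0(\lambda+s_0)}\le\frac{\pi D\Delta}{s_0},\quad s_0=\sqrt{2|\mu|}.
\end{align}
For $z\le0$ we have $0<C(z)\le F(0)/2$. For $z>0$ we have $C(z)=F(z)-C(-z)$. The bracket in Eq.~(\ref{JC}) is therefore at most $2F_\Rr(E_0)$ in modulus. Hence, for $\mu_\Rr<0$ and every $V$,
\begin{align}\label{bound}
|J|\le\frac{8\pi D\T^2\Delta_\Rr}{\sqrt{2|\mu_\Rr|}}\int dE\,B_\Lr(E)<\infty .
\end{align}
Since $C_\Rr$ is continuous, dominated convergence also shows that $J$ is continuous in $V$, $\mu_\Rr$, and $\Delta_\Rr$ in this region.

\section{Josephson current between reservoirs of equal density}\label{Sec4}

We now let the interaction asymmetry alone set the bias. Both reservoirs have the Fermi energy $\eF$, and we write $\eta_i=(\kF a_i)^{-1}$. We take $\eta_\Lr\le\eta_\Rr$, so that $V\ge0$. The distance from the threshold is
\begin{align}\label{x}
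x=r_\Lr-h_\Rr,\quad r=\mu-E^{\min},\quad h=\mu+E^{\min}.
\end{align}
Here $r$ is the highest energy at which an atom can be removed, and $h$ is the lowest energy at which one can be added.

The mean-field equation of state obeys (see Appendix~\ref{appB})
\begin{align}\label{ineq}
\mu<\eF\le\mu+\gamma\Delta\qquad(\mu\ge0),
\end{align}
where $\gamma=0.951$ and equality holds at $\mu=0$. If both chemical potentials are nonnegative, it follows that
\begin{align}\label{nogo}
V<\gamma\Delta_\Rr<\Omega .
\end{align}
The bias then falls short even of the larger single gap. Together with Eq.~(\ref{bound}), this proves that \emph{the mean-field AC amplitude at equal densities is finite for every pair of couplings and every cutoff}. By Eq.~(\ref{ineq}), the divergence (\ref{Riedel}) needs a potential offset or a difference of Fermi energies larger than $\Delta_\Lr+(1-\gamma)\Delta_\Rr$.

The threshold can thus be reached only for $\mu_\Rr<0$. There $h_\Rr$ decreases strictly from $\eF/\gamma$ to zero as $\eta_\Rr$ increases (Appendix~\ref{appB}). Since $r_\Lr<\eF$, a crossing exists if and only if $r_\Lr>0$, that is, $\mu_\Lr>\Delta_\Lr$. This condition reads
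\begin{align}
\eta_\Lr<\eta_{\rm c}=-0.072 .
\end{align}
The crossing point $\eta_\Rr=\eta_{\rm th}$ is unique and independent of $\Lambda$. As $\eta_\Lr$ goes from $-\infty$ to $\eta_{\rm c}$, it increases strictly from $\eta_*$ to $+\infty$. The lower limit is defined by $h=\eF$, which gives
\begin{align}\label{star}
\eta_*=0.621,\quad \mu_*=-0.101\,\eF,\quad \Delta_*=1.096\,\eF .
\end{align}
For $\eta_\Lr=-1$ we obtain $r_\Lr=0.746\,\eF$ and $\eta_{\rm th}=1.01$. This is larger than the value $0.7$--$0.8$ quoted in Ref.~\cite{ZT}, and we have not traced the difference. Both values lie at $\mu_\Rr<0$, which begins at $\eta_\Rr=0.553$.

The crossing is always of type $(+,-)$. Along the interaction sweep, $x$ is a smooth function of $\eta_\Rr$ with positive derivative, and (see Appendix~\ref{appA})
\begin{align}\label{infl}
|J|=J_{\rm th}+2\pi\T^2b_\Lr b_\Rr\;x\ln\frac{1}{|x|}+O(x),
\end{align}
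where $J_{\rm th}>0$ and $b_{\Lr,\Rr}$ are evaluated at the crossing. \emph{The threshold is a vertical inflection point of the amplitude and is never a maximum.}

On the other hand, $|J|$ is continuous, and Eq.~(\ref{bound}) shows that it vanishes as $\eta_\Rr\to\infty$, because $\Delta^2/|\mu|\to0$. For every $\eta_\Lr<\eta_{\rm c}$ and every $\Lambda$, the amplitude therefore has a finite maximum, higher than $J_{\rm th}$, at some $\eta_\Rr>\eta_{\rm th}$. Below the threshold $J$ is smooth, so any further maximum there is an ordinary one.

The peak can be determined explicitly when the left side approaches the BCS limit. Let $\ell=\ln(\eF/\Delta_\Lr)=\pi|\eta_\Lr|/2+O(1)$. For $\mu_\Rr\le0$ we find (see Appendix~\ref{appC})
\begin{align}\label{shape}
J=4\T^2\rho(\eF)\Delta_\Lr\big[\ell\,F_\Rr(\eF-\mu_\Rr)+O(1)\big],
\end{align}
uniformly on bounded intervals of $\eta_\Rr$. The logarithm is familiar from the DC current between very unequal gaps~\cite{AB}. Here it makes the sweep trace out the anomalous propagator of the right reservoir, given in closed form by Eq.~(\ref{F}).

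For every cutoff, the limiting curve $|F_\Rr(\eF-\mu_\Rr)|$ increases strictly from $\mu_\Rr=0$ up to $\eta_\Rr=\eta_*$ and decreases strictly afterwards. Its maximum is a square-root cusp of the Wigner type~\cite{Wigner}. It occurs where the left Fermi level meets the bottom of the right quasiparticle band. As $\eta_\Lr\to-\infty$, the global maximum of $|J|$ on the half-line $\mu_\Rr\le0$ has the position and height
\begin{align}
\eta_{\rm pk}&=\eta_*+\mathcal C\,(\kF a_\Lr)^2\,[1+o(1)],\label{pos}\\
|J|_{\rm pk}&=2.44\,\frac{1+(\kF/\Lambda)^2}{1+0.449\,\kF/\Lambda}\,\frac{I_{\rm AB}}{\kF|a_\Lr|}\,[1+o(1)].\label{height}
\end{align}
Here $I_{\rm AB}$ is Eq.~(\ref{AB}) with $\Delta=\Delta_\Lr$. The constant $\mathcal C>0$ is given in Eq.~(\ref{Cconst}), and $\mathcal C\approx0.02$ for $\Lambda=2\kF$.

The threshold approaches $\eta_*$ exponentially fast, since $\eta_{\rm th}-\eta_*=O(\Delta_\Lr/\eF)$, whereas the peak approaches it as a power. Because $\mathcal C$ is small, this separation sets in only for $\kF|a_\Lr|\lesssim0.2$. Equations~(\ref{pos}) and (\ref{height}) should not be used at $\eta_\Lr=-1$, where Eqs.~(\ref{bound}) and (\ref{infl}) remain valid.

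\section{Riedel peak beyond the mean-field theory}\label{Sec5}

Equations~(\ref{J}), (\ref{Iq}), and (\ref{x}) hold with the exact chemical potentials and spectra. To use them we make one assumption. Near the bottom of the fermionic spectrum, each reservoir has a sharp quasiparticle with dispersion $E^{\min}+(k-k_0)^2/2M$ and nonzero particle and hole residues $Z_\pm$. The continuum multiplies the resulting edge of each spectral density only by a H\"older-continuous factor that tends to one.

This is the usual picture, because a quasiparticle slower than sound cannot emit a phonon~\cite{Haussmann,VanLoon}. An infrared suppression of the residue was proposed in Ref.~\cite{Lerch}, but it is absent in the low-energy theory of Ref.~\cite{Castin}. We do not prove the assumption.

For $k_0=0$ the edge exponent is $\alpha=1/2$, and $J$ is finite at threshold. For $k_0>0$ the exponent is $-1/2$, and the edge coefficients of $A^\pm$ and $B$ are
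\begin{align}
b^\pm=\mathcal NZ_\pm,\quad b=\mathcal N\sqrt{Z_+Z_-},
\end{align}
where $\mathcal N=k_0^2\,w(\varepsilon_{k_0})\sqrt{2M}/2\pi^2$. The anomalous residue is the product of the two matrix elements whose squares are $Z_\pm$. The Riedel divergence thus occurs precisely when both reservoirs have $k_0>0$.

In that case Eq.~(\ref{Iq}) gives jumps of the quasiparticle current at $V=\pm\Omega$, of size $\delta I_\pm=4\pi^2\T^2b_\Lr^\mp b_\Rr^\pm$. Equation~(\ref{sing}) gives $J\simeq4\pi\T^2b_\Lr b_\Rr\ln(1/|x|)$. Since $b^2=b^+b^-$, we obtain
\begin{align}\label{geo}
|J|=\frac{\sqrt{\delta I_+\,\delta I_-}}{\pi}\,\ln\frac{1}{|x|}+O(1).
\end{align}
The residues, effective masses, and form factor all cancel. For $\delta I_+=\delta I_-$, this is the known relation for superconductors~\cite{Werthamer,Harris}. Equation~(\ref{geo}) extends it to strongly interacting gases without particle-hole symmetry.

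It remains to ask whether the threshold is reached with $k_0>0$ on both sides. The inequality $\eF\le\mu+\gamma\Delta$ fails in the real gas, because the mean-field theory of the zero-range model omits the Hartree energy. In the dilute regime $a<0$, $\kF|a|\ll1$, the known results are~\cite{Galitskii,Diener,GMB}
\begin{align}
\frac{\mu}{\eF}&=1+\frac{4}{3\pi}\kF a+\frac{4(11-2\ln2)}{15\pi^2}(\kF a)^2+\cdots,\label{mudil}\\
\frac{E^{\min}}{\eF}&\simeq\Big(\frac2e\Big)^{7/3}e^{-\pi/(2\kF|a|)},\qquad k_0\simeq\kF .\label{gapdil}
\end{align}
The bias is now linear in the asymmetry $\delta=\kF(|a_\Rr|-|a_\Lr|)$, while the gaps are exponentially small. For $\delta=O(E^{\min}_\Lr/\eF)$ the two gaps agree to leading order, so $V\simeq4\eF\delta/3\pi$ and $\Omega\simeq2E^{\min}_\Lr$. The threshold is reached at
\begin{align}\label{dth}
\delta_{\rm th}\simeq\frac{3\pi}{2}\Big(\frac2e\Big)^{7/3}e^{-\pi/(2\kF|a_\Lr|)} .
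\end{align}
Both minima lie at finite momentum, so \emph{the interaction asymmetry alone produces a true Riedel divergence at equal densities}.

The spectra are of BCS form in this limit. Werthamer's formula~\cite{Werthamer} then gives the approach to the peak,
\begin{align}
\frac{J}{I_{\rm AB}}\simeq\frac2\pi\,\eK\big(\delta^2/\delta_{\rm th}^2\big),\qquad 0\le\delta<\delta_{\rm th}.
\end{align}
Here $\eK(q)$ is the complete elliptic integral of the first kind with parameter $q$, and $I_{\rm AB}$ contains the gap (\ref{gapdil}).

We finally give an estimate for stronger coupling. At unitarity, the measured values are $\mu\approx0.376\,\eF$~\cite{Ku}, $E^{\min}\approx0.44\,\eF$, and $k_0\approx0.9\,\kF$~\cite{Schirotzek}. They give $h\approx0.82\,\eF$. Equations~(\ref{mudil}) and (\ref{gapdil}) give $r\approx0.86\,\eF$ at $\kF a=-0.4$, and larger values at weaker coupling. For $\kF|a_\Lr|\lesssim0.4$, the quantity $x$ therefore changes sign between $a_\Rr=a_\Lr$ and unitarity. The Riedel peak is then expected on the BCS side of the resonance, and the value $\eta_*$ is specific to the mean-field theory.

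Such a weakly coupled reservoir requires a very low temperature. A potential offset between two strongly coupled reservoirs with $k_0>0$ would be an easier test of Eq.~(\ref{geo}). As in superconductors, higher orders in the tunneling round off the threshold~\cite{Shumeiko}.

\section{Summary}\label{Sec6}

We have determined the threshold behavior of the AC Josephson current for all pairs of couplings in the tunneling model of Ref.~\cite{ZT}. The Riedel divergence requires both dispersion minima to lie at finite momentum. In the mean-field theory at equal densities, such reservoirs never reach the threshold. When the threshold is reached, it is a vertical inflection followed by a finite peak. In the BCS limit of one side, this peak becomes a band-edge cusp at $(\kF a_\Rr)^{-1}=0.621$, with the shape, position, and height given by Eqs.~(\ref{shape})--(\ref{height}).

Assuming sharp quasiparticles at the gap edge, we have also shown that the Hartree energy restores the divergence on the BCS side. Its position in the dilute limit is Eq.~(\ref{dth}), and its strength at any coupling with $k_0>0$ is Eq.~(\ref{geo}). Its disappearance as one reservoir is tuned toward the BEC regime would locate the splitting point. Finite temperature and finite transparency are left for future work.

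\appendix

\section{Expansion at the threshold}\label{appA}

Write $B_i(E_i^{\min}+u)=u^{\alpha_i}f_i(u)$, with $f_i(0)=b_i$. For $\mu>0$, the bracket in Eq.~(\ref{B}) is even in $\xi$ and hence analytic in $\xi^2=u(2\Delta+u)$. For $\mu<0$, we use $\mu+\xi=u(2E_0+u)/(\xi+|\mu|)$. In both cases $f_i$ is analytic near $u=0$, jointly in $u$, $\mu_i$, and $\Delta_i$. For $\mu=0$, we have $B=\Delta D\,w(\xi)/(2\sqrt\xi)$, and $f_i$ is analytic in $\sqrt u$. These expressions give Eq.~(\ref{edge}).

The convolution is $\sigma(\Omega+u)=u^\beta S(u)$, where
\begin{align}
S(u)=\int_0^1\!dv\,v^{\alpha_\Lr}(1-v)^{\alpha_\Rr}f_\Lr(uv)f_\Rr(u-uv)
\end{align}
and $S(0)=S_0$. Let $\vartheta(u)$ be a smooth cutoff of small support that equals one near $u=0$. We insert $1=\vartheta+(1-\vartheta)$ in the first term of Eq.~(\ref{J}).

The part with $1-\vartheta$, like the second term of Eq.~(\ref{J}), is a convergent double momentum sum whose denominators stay away from zero for small $|x|$. These parts are smooth in $V$. For $\mu_i\ne0$ they are also smooth in the reservoir parameters.

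In the remaining part, we expand $S$ in $\sqrt u$ to a finite order. For $p>-1$, up to smooth functions of $x$,
\begin{align}\label{cauchy}
\int_0^\infty\!\frac{\vartheta(u)\,u^p\,du}{u-x-i0}=\begin{cases}-x^p\ln(-x),&p\ \text{integer},\\[2pt]-\dfrac{\pi(-x)^p}{\sin\pi p},&\text{otherwise}.\end{cases}
\end{align}
The remainder of the expansion vanishes to high order at $u=0$, so its Cauchy integral has as many derivatives as desired. This proves Eq.~(\ref{sing}).

If the $f_i$ are only H\"older continuous, as in Sec.~\ref{Sec5}, so is $S$. The Cauchy integral of $\vartheta\,[S(u)-S_0]$ is then bounded, and the case $\beta=0$ holds with an $O(1)$ error. For $\beta\ge1$, the same argument shows that $J$ is bounded near the threshold.

For $\beta>0$, $J(\Omega)$ is finite and positive because $\sigma\ge0$. The leading change of $|J|$ is therefore that of ${\rm Re}\,J$. For $\beta=1/4$, ${\rm Re}(-x)^{1/4}$ is positive on both sides of the threshold, which gives a cusp maximum. For $\beta>1$, the slope at threshold is
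\begin{align}
4\T^2\!\int dW\sigma(W)\big[(W-\Omega)^{-2}-(W+\Omega)^{-2}\big]>0 .
\end{align}

In the case $(+,-)$, $S$ is analytic jointly in $u$ and the parameters, and so is $[uS(u)-xS(x)]/(u-x)$. Therefore
\begin{align}
J=-4\T^2\,xS(x)\ln(-x)+J_{\rm reg},
\end{align}
where $J_{\rm reg}$ is real and smooth in $V$, $\mu_\Rr$, and $\Delta_\Rr$. With $S_0=\pi b_\Lr b_\Rr/2$, this proves Eq.~(\ref{infl}) along the sweep.

\section{Mean-field equation of state}\label{appB}

The gap and number equations have a known solution in terms of the complete elliptic integrals $\eK(q)$ and $\eE(q)$~\cite{Marini}. With the parameter $q=(1+\mu/E_0)/2\in(0,1)$, it reads
\begin{gather}
\mu=(2q-1)E_0,\quad\Delta=2\sqrt{q(1-q)}\,E_0,\nonumber\\
E_0=\eF\,\en^{-2/3},\quad \en=(1-q)\eK-(1-2q)\eE,\nonumber\\
\eta=\frac2\pi\,\en^{-1/3}(2\eE-\eK).\label{eos}
\end{gather}
The standard derivatives
\begin{align}
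\frac{d\eK}{dq}=\frac{\eE-(1-q)\eK}{2q(1-q)}>0,\quad\frac{d\eE}{dq}=\frac{\eE-\eK}{2q}<0
\end{align}
give $d\en/dq=\frac32(2\eE-\eK)$. Let $h_0=\mu+E_0=2qE_0$, which equals $h$ for $\mu\le0$. Then
\begin{gather}
\frac{d\mu}{dq}=\frac{E_0\eK}{\en}>0,\qquad\frac{dh_0}{d\mu}=2\Big(1-\frac{\eE}{\eK}\Big)>0,\label{der}\\
\frac{d\eta}{dq}=\frac{2}{\pi\en^{1/3}}\Big[\frac{d(2\eE-\eK)}{dq}-\frac{(2\eE-\eK)^2}{2\en}\Big]<0.\label{deta}
\end{gather}
Thus $\mu$ and $h_0$ decrease strictly with $\eta$. As $q\to1$ we have $\mu\to\eF$, so $\mu<\eF$ always. As $q\to0$ we have $\en\simeq3\pi q/4$, so both $h_0$ and $\Delta^2/|\mu|\simeq2h_0$ tend to zero.

Differentiating $\Delta^2=E_0^2-\mu^2$ gives
\begin{align}
P\equiv-\Delta\frac{d\Delta}{d\mu}=h_0\,\frac{\eE-(1-q)\eK}{q\eK}.
\end{align}
The last ratio is the average of $\cos^2\theta$ over $(0,\pi/2)$ with the increasing weight $(1-q\sin^2\theta)^{-1/2}$. Hence
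\begin{align}\label{P}
0<P<h_0/2 .
\end{align}
In particular, $\Delta$ increases with $\eta$, and $r=\mu-\Delta$ decreases strictly with $\eta$ for $\mu\ge0$.

To prove Eq.~(\ref{ineq}), we integrate the number equation by parts:
\begin{align}
\eF^{3/2}&=\frac34\int_0^\infty\! d\varepsilon\,\sqrt\varepsilon\,\Big[1-\frac{\varepsilon-\mu}{\sqrt{(\varepsilon-\mu)^2+\Delta^2}}\Big]\nonumber\\
&=\int_{-\infty}^\infty\frac{dt}{2(1+t^2)^{3/2}}\,(\mu+\Delta t)_+^{3/2}.
\end{align}
Here $(\cdot)_+$ denotes the positive part. The measure has unit mass, so $\eF$ is the $L^{3/2}$ norm of $(\mu+\Delta t)_+$. For $\mu\ge0$ this function is at most $\mu+\Delta t_+$. Minkowski's inequality then gives $\eF\le\mu+\gamma\Delta$ with $\gamma=\|t_+\|_{3/2}$, and equality holds at $\mu=0$. From Eq.~(\ref{eos}) at $q=1/2$, we find $\gamma=[\eK(1/2)/2]^{2/3}=0.9507$.

The numbers in Sec.~\ref{Sec4} follow from Eq.~(\ref{eos}). The condition $\mu=\Delta$ is $q=(2+\sqrt2)/4$, which gives $\eta_{\rm c}$. The threshold solves $2q\,\en^{-2/3}=r_\Lr/\eF$. For $r_\Lr=\eF$ the root is $q_*=0.4543$, where $\eK=1.8172$ and $\eE=1.3733$. For $\eta_\Lr=-1$, one has $\mu_\Lr=0.954\,\eF$ and $\Delta_\Lr=0.208\,\eF$, and the root is $q=0.236$.

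\section{Peak in the BCS limit of the left reservoir}\label{appC}

We set $\eF=1$, write $\nu=-\mu_\Rr\ge0$, and omit the index R. A prime denotes $d/d\nu$, so that $P=\Delta\Delta'$. Let $\mathcal F(\nu)=F(1+\nu)$.

\emph{Shape of the limiting curve.} For $\nu<\nu_*$, Eq.~(\ref{F}) applies with $R^2=\Delta^2-1-2\nu>0$. Equation~(\ref{P}) and $h\le1/\gamma$ give
\begin{align}
RR'=P-1<\frac1{2\gamma}-1<-0.47 .
\end{align}
Hence $R\le R(0)=(\gamma^{-2}-1)^{1/2}<0.33$ and $R'<-1$. Both $R$ and $s^2=2(R+\nu)$ decrease while $\Delta$ increases, so $\mathcal F$ increases strictly.

For $\nu\ge\nu_*$, Eq.~(\ref{Fabs}) applies with $z=1+\nu$ and $y^2=z^2-\Delta^2$. Since $E_0>\Delta>1$, we have $E_0+\nu>z>y$. Using $h=\Delta^2/(E_0+\nu)$, we obtain
\begin{align}
P<\frac{\Delta^2}{2(E_0+\nu)}<\frac{\Delta^2}{z+y}=z-y .
\end{align}
It follows that $y'=(z-P)/y>1$ and $(\ln\Delta^2)'<1/y<(\ln y)'$. Thus $\Delta^2/y$ decreases while $y\pm\nu$ increase, and $|\mathcal F|$ decreases strictly.

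Define $\zeta=1-h$, which vanishes at $\nu_*$ and has $\zeta'=2(1-\eE/\eK)>0$. Equation~(\ref{Fabs}) is smooth in $\zeta\ge0$, so
\begin{align}\label{Fright}
|\mathcal F|^2=F_*^2(1-2\chi\zeta)+O(\zeta^2),\qquad\zeta\ge0 .
\end{align}
Here $F_*$ is Eq.~(\ref{Fmax}) at $\nu_*$, and
\begin{align}
\chi=\frac1{\zeta'}\Big[\frac{y'}{2\nu}-\frac{P}{\Delta^2}+\frac{y'-1}{2\lambda^2}+\frac{y'+1}{2s_0(\lambda+s_0)}\Big]_{\nu_*},
\end{align}
with $y'=(1+\nu-P)/\nu$. The inequalities above give $\chi>0$.

\emph{Expansion of the amplitude.} Write $J=4\T^2\rho(1)\Delta_\Lr\,j$. Taking $\xi$ as the variable in Eq.~(\ref{JC}), with $E=\sqrt{\xi^2+\Delta_\Lr^2}$, we have
\begin{align}
j=\int_0^\infty\frac{d\xi}{E}\,&\frac{\rho(\mu_\Lr+\xi)+\rho(\mu_\Lr-\xi)}{2\rho(1)}\nonumber\\
&\times\big[C(V-E)+C(-V-E)\big].
\end{align}
Restrict $\nu$ to a bounded interval. At the arguments that occur, $C$ is bounded and uniformly H\"older continuous with exponent $1/2$. For $\nu\ge\nu_*/2$ this follows from Eq.~(\ref{F}). For smaller $\nu$ it holds because $V$ stays a finite distance below $E_0$. The function $\rho$ has the same continuity, with $\rho=O(\varepsilon^{-1/2})$ and $d\rho/d\varepsilon=O(\varepsilon^{-3/2})$ at large $\varepsilon$.

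Both $E-\xi$ and $1-\mu_\Lr$ lie between $0$ and $\Delta_\Lr$. We may therefore replace the factor multiplying $1/E$ by its value $H(\xi)$ at $\Delta_\Lr=0$ and $\mu_\Lr=1$, with a total error $O(\ell\Delta_\Lr^{1/2})$. Note that $H(0)=\mathcal F$. We subtract $H(0)$ on $0<\xi<1$ and use
\begin{gather}
\int_0^1\frac{d\xi}{E}=\ell+\ln2+O(\Delta_\Lr^2),\nonumber\\
\int_0^\infty d\xi\,\sqrt\xi\,\Big(\frac1\xi-\frac1E\Big)=O(\Delta_\Lr^{1/2}).
\end{gather}
This gives
\begin{gather}
j=\ell\mathcal F+G+O(\ell\Delta_\Lr^{1/2}),\label{jexp}\\
G=\mathcal F\ln2+\int_0^\infty\frac{d\xi}{\xi}\big[H(\xi)-H(0)\,\theta(1-\xi)\big].
\end{gather}
The function $G$ is bounded and independent of $\Delta_\Lr$, which proves Eq.~(\ref{shape}).

Since $\int dE\,B_\Lr=O(\ell\Delta_\Lr)$, Eq.~(\ref{bound}) shows that $|j|/\ell\to0$ as $\nu\to\infty$, uniformly for small $\Delta_\Lr$. Every global maximizer of $|j|$ on $\nu\ge0$ therefore tends to $\nu_*$, and the maximum is $\ell F_*+O(1)$. With $\Delta_*/s_0=2.44$ and $s_0=0.449$, this is Eq.~(\ref{height}).

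\emph{Position of the peak.} By Eq.~(\ref{F}), near the edge $C(z)$ is an analytic function plus $\sqrt{E_0-z}$ times another analytic function. The latter equals $-\pi b$ at $z=E_0$, because ${\rm Im}\,C=\pi B$. For a small fixed $\xi_1$, $0\le\xi\le\xi_1$, and $|\zeta|<\xi_1/2$, it follows that
\begin{align}
H=H_1(\xi,\zeta)-\pi[b_*+O(\zeta)]\sqrt{\xi-\zeta-i0}.
\end{align}
The $O(\zeta)$ term is independent of $\xi$. The function $H_1$ consists of an analytic part and $(\xi-\zeta-i0)^{3/2}$ times an analytic part.

The derivative $\partial_\zeta H_1$ is H\"older continuous in $\xi$, so $\int_0^{\xi_1}d\xi\,[H_1(\xi,\zeta)-H_1(0,\zeta)]/\xi$ is Lipschitz in $\zeta$. For $\xi>\xi_1$, $H$ is smooth in $\zeta$. The square root contributes through the elementary integral
\begin{align}
\int_0^{\xi_1}&\frac{\sqrt{\xi-\zeta}-\sqrt{-\zeta}}{\xi}\,d\xi\nonumber\\
&=2\sqrt{\xi_1}+\sqrt{-\zeta}\,\Big[\ln\frac{-4\zeta}{\xi_1}-2\Big]+O(\zeta).
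\end{align}
Collecting these terms, with $-\zeta$ understood as $-\zeta-i0$,
\begin{align}
\mathcal F&=F_*-\pi b_*\sqrt{-\zeta}+O(\zeta),\nonumber\\
G&=G_*-\pi b_*\sqrt{-\zeta}\,[\ln(-\zeta)+c_1]+O(\zeta).\label{FG}
\end{align}
The constants $G_*$ and $c_1$ are real.

For $\zeta<0$, the sum $\mathcal F+G/\ell$ is real. When $e^{-\ell/2}\le|\zeta|\ll1$ and $\ell$ is large, it lies below its value at $\zeta=0$. For smaller $|\zeta|$, it differs from that value by $O(e^{-\ell/4})$.

For $\zeta>0$, we have $\sqrt{-\zeta}=-i\sqrt\zeta$ and $\ln(-\zeta)=\ln\zeta-i\pi$. Equations~(\ref{Fright}), (\ref{jexp}), and (\ref{FG}) then give
\begin{align}
\frac{|j|^2}{\ell^2}={}&\Big(F_*+\frac{G_*}{\ell}\Big)^2-2\chi F_*^2\,\zeta+\frac{2\pi^2b_*F_*}{\ell}\sqrt\zeta\nonumber\\
&+O\Big(\zeta^2+\frac{\zeta|\ln\zeta|}{\ell}+\frac{\sqrt\zeta}{\ell^2}+e^{-\ell/2}\Big).
\end{align}
As $\zeta\to0$ and $\ell\to\infty$, the errors are $o(\zeta)+o(\sqrt\zeta/\ell)$ plus an exponentially small term. The two explicit $\zeta$-dependent terms produce a gain of order $\ell^{-2}$, which exceeds any gain at $\zeta<0$. Every maximizer therefore satisfies
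\begin{align}
\sqrt{\zeta_{\rm pk}}=\frac{\pi^2b_*}{2\chi F_*\ell}\,[1+o(1)].
\end{align}
With $\ell\simeq\pi|\eta_\Lr|/2$ and $\pi b_*/F_*=\sqrt{2E_0}\,(1+s_0/\lambda)/2\nu$, we obtain Eq.~(\ref{pos}) with
\begin{align}\label{Cconst}
\mathcal C=\bigg[\frac{E_0\,(1+s_0/\lambda)^2}{2\nu^2\chi^2}\,\frac{d\eta}{d\zeta}\bigg]_{\nu_*}.
\end{align}
Equations~(\ref{der}) and (\ref{deta}) give $d\eta/d\zeta=1.33$ at $\nu_*$. For $\Lambda=2\kF$ we have $\chi\approx72$, and hence $\mathcal C\approx0.021$.

\end{document}
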